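\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\mainmatter

\title{A Short Analysis of Manhattan Median\\ Processor Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the tight approximation guarantee for the
Manhattan Median algorithm, which allocates processors in a mesh.

The task is to choose $k$ out of $n$ points in $\R^d$ so that their pairwise
$L_1$ distances have the smallest possible sum. Bender et al.\ showed that
the algorithm has ratio $\frac74$ in the plane and $2-\frac1{2d}$ in
dimension $d$, by deforming a worst-case input in several stages. We obtain
the bound for all $d$ from a single inequality, proved by convexity and
Cauchy--Schwarz. The proof also shows that $n$ candidate centers suffice in
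place of $n^d$, and it applies to every polyhedral norm.
\end{abstract}

\section{Introduction}

We revisit a basic algorithm for choosing a compact group of processors in a
mesh. The input is a collection $P$ of $n$ points in $\R^d$ and an integer
$k\le n$. The \emph{weight} of a list $S=(s_1,\dots,s_k)$ of points is
\[
  w(S)=\sum_{i<j}\norm{s_i-s_j},
\]
where $\norm{\cdot}$ is the $L_1$ norm. The goal is to choose $k$ points of
$P$ with minimum weight, and $\OPT$ denotes such a choice. Points may
coincide, and are then counted with multiplicity.

\paragraph{Motivation: Placing a Job on a Mesh.}
The points of $P$ represent idle processors, and a job asks for $k$ of them.
A message between two processors crosses a number of links equal to their
$L_1$ distance, so the weight measures the cost of all-to-all communication
within the job. Bender, Bunde, Demaine, Fekete, Leung, Meijer, and
Phillips~\cite{bender} studied this objective for the supercomputers at
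Sandia National Laboratories. Their \emph{Manhattan Median} algorithm (MM)
tries a family of centers, gathers the $k$ points nearest to each, and keeps
the lightest group.

\paragraph{Related Algorithmic Work.}
Krumke et al.~\cite{krumke} show that this approach, with the input points
as centers, has ratio at most $2-2/k$ in every metric space. Their analysis
compares both the output and the optimum with a star.

Bender et al.~\cite{bender} determine the worst-case ratio of MM under $L_1$
distances: it is $\frac74$ for $d=2$ and $2-\frac1{2d}$ in general. This is
the theorem we reprove, and theirs is the only earlier proof we know. (Our
comparisons refer to the arXiv version of their paper.) In the plane they
obtain a worst-case input by compactness. A sequence of six claims then
moves the points of both solutions to the center and corners of one diamond,
without lowering the ratio. The last claim slides points along rectangles
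and needs a termination argument. An optimization with two cases finishes
the proof, and the extension to $d>2$ is sketched.

The same paper gives an approximation scheme for fixed $d$, by a different
algorithm that we do not treat here. Demaine et al.~\cite{towns} study the
special case in which every point of the planar grid is available.

\paragraph{Our Results.}
We bound the algorithm's weight directly, without moving any point of $\OPT$
or constructing an extremal input. This gives the following:
\begin{itemize}
\item We prove that MM has ratio exactly $2-\frac1{2d}$, with one argument
for all dimensions and all ways of breaking ties.
\item We show that the ratio stays the same when only the $n$ input points
are tried as centers.
\item We extend the upper bound to $2-\frac1D$ for any norm whose unit ball
is a polytope with $D$ vertices.
\end{itemize}

Several ingredients come from earlier work. Averaging over the stars of
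$\OPT$ is due to Krumke et al.~\cite{krumke}. The lower-bound example is
that of Bender et al.~\cite{bender}, who also use convexity to push points
to the corners of a ball (their Claim~4) and then balance the numbers of
points at these corners. What we add is to give each selected point
\emph{its own} ball, whose radius is read off from $\OPT$. The resulting
bound (Lemma~\ref{le:radii}) has two terms, each of which compares with
$w(\OPT)$ in one line.

\section{Algorithms for $d$-Dimensional Point Sets}

\subsection{Manhattan Median Algorithm}

Let $I$ be the set of all $p\in\R^d$ such that each coordinate of $p$ equals
the corresponding coordinate of some point of $P$. There are at most $n^d$
such centers, and every point of $P$ is one of them.

\medskip\noindent
\fbox{\begin{minipage}{0.96\linewidth}
\textbf{Algorithm MM}~\cite{bender}.
\begin{enumerate}
\item For each center $p\in I$, form a \emph{candidate} consisting of $k$
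points of $P$ nearest to $p$. Ties may be resolved in any way.
\item Output a candidate of least weight.
\end{enumerate}
\end{minipage}}
\medskip

Let $e_1,\dots,e_d$ be the standard unit vectors, and let
$V=\{\pm e_1,\dots,\pm e_d\}$. The $L_1$ ball of radius $r$ about the origin
is the convex hull of its $2d$ \emph{corners} $rv$, $v\in V$. Sums over
$i,j$ run over all ordered pairs, including those with $i=j$.

\subsection{Lower Bound}

We begin with the example of Bender et al., and use a parity argument to
check all centers at once. The upper bound does not depend on this
subsection.

\begin{lemma}\label{le:lower}
For every $d\ge1$ and $0<\eps<\frac14$, there is an input with $w(\OPT)>0$
on which every candidate has weight at least
$\left(2-\frac1{2d}-4\eps\right)w(\OPT)$.
\end{lemma}

\begin{proof}
Fix an integer $m\ge1$, and let $h=2dm$ and $k=2h$. The \emph{left half} of
$P$ has $h$ points at the origin and $m$ points at $(1-\eps)v$ for each
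$v\in V\setminus\{e_1\}$, for a total of $k-m$. The \emph{right half} is its
mirror image under $x_1\mapsto 1-x_1$. The clusters at $0$ and $e_1$ show
that $w(\OPT)\le h^2$, and $w(\OPT)>0$ because no $k$ points coincide.

Consider a center $p\in I$. By symmetry we may assume $p_1\le0$, so that
$\norm{p-e_1}=\norm p+1$. Then the left half lies within distance
$\norm p+1-\eps$ of $p$, and the right half at distance at least
$\norm p+\eps$. Thus the origin is strictly closer to $p$ than the whole
right half, and the whole left half is strictly closer than $e_1$. Since the
left half has $k-m$ points, the candidate contains all $h$ points at the
origin and at most $m$ points at $e_1$. Its $h$ points away from the origin
therefore form a collection $T$ with at most $m$ points at any one location.

Now set $\eps$ to $0$ in the coordinates of these points. This changes the
candidate's weight by at most $k^2\eps=4h^2\eps$, and turns distinct
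locations into distinct integer points. For $x,y\in T$, the perimeter
$\norm x+\norm y+\norm{x-y}$ of the triangle $0,x,y$ is an even integer. It
is at least $4$ when the locations of $x$ and $y$ differ, and at least $2$
for the at most $hm$ ordered pairs whose locations agree. So the weight is
now
\[
  \frac12\sum_{x,y\in T}\bigl(\norm x+\norm y+\norm{x-y}\bigr)
  \;\ge\;2h^2-hm\;=\;\Bigl(2-\frac1{2d}\Bigr)h^2 ,
\]
and the lemma follows.\qed
\end{proof}

Coincident points are not essential. Moving each point by at most $\delta$
moves each center by at most $d\delta$ and changes weights by at most
$k^2\delta$. Both distance comparisons above have slack $\eps$, so they
survive for small $\delta$. At an arbitrarily small loss in the ratio, the
points can thus be made distinct and rational, and after scaling they are
nodes of a mesh.

\subsection{\boldmath $\left(2-\frac1{2d}\right)$-Approximation}

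Points at distances $r_1,\dots,r_k$ from the origin have weight at most
$k\sum_i r_i$, as we see by routing every pair through the origin. If they
all lie on one ray, their weight is only $\sum_{i<j}|r_i-r_j|$. Because the
ball has just $2d$ corners, a $\frac1{2d}$ fraction of this saving is always
available.

\begin{lemma}\label{le:radii}
If $A=(a_1,\dots,a_k)$ satisfies $\norm{a_i}\le r_i$ for all $i$, then
\[
  w(A)\;\le\;\Bigl(1-\frac1{2d}\Bigr)\,k\sum_i r_i
        \;+\;\frac1{2d}\sum_{i<j}|r_i-r_j| .
\]
\end{lemma}

\begin{proof}
The weight is a convex function of each $a_i$, so over the ball of radius
$r_i$ it is maximized at a corner. Treating the points one at a time, we may
assume that $a_i=r_iv_i$ with $v_i\in V$. Then $\norm{a_i-a_j}$ is at most
$r_i+r_j$, and it equals $r_i+r_j-2\min(r_i,r_j)$ when $v_i=v_j$. Summing
over all $i,j$ and halving gives
\begin{equation}\label{eq:saving}
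  w(A)\;\le\;k\sum_i r_i-\sum_{i,j:\,v_i=v_j}\min(r_i,r_j).
\end{equation}
Let $n_v(t)$ count the indices $i$ with $v_i=v$ and $r_i>t$. Note that
$\min(r_i,r_j)$ is the length of the set of $t\ge0$ for which both $r_i>t$
and $r_j>t$. Hence, by the Cauchy--Schwarz inequality,
\begin{align*}
  \sum_{i,j:\,v_i=v_j}\min(r_i,r_j)
  &=\int_0^\infty\sum_{v\in V}n_v(t)^2\,dt\\
  &\ge\frac1{2d}\int_0^\infty\Bigl(\sum_{v\in V}n_v(t)\Bigr)^2dt
  \;=\;\frac1{2d}\sum_{i,j}\min(r_i,r_j).
\end{align*}
Since $2\min(r_i,r_j)=r_i+r_j-|r_i-r_j|$, the last sum equals
$k\sum_i r_i-\sum_{i<j}|r_i-r_j|$. Substituting in~\eqref{eq:saving} proves
the lemma.\qed
\end{proof}

\begin{theorem}\label{th:main}
In every dimension $d\ge1$, MM outputs $k$ points of weight at most
$\left(2-\frac1{2d}\right)w(\OPT)$, even if only the points of $P$ are used
as centers. In particular, the factor is $\frac74$ in the plane. For no $d$
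can the factor be lowered.
\end{theorem}

\begin{proof}
Choose a point of $\OPT$ whose total distance to $\OPT$ is smallest, and
make it the origin. List $\OPT$ as $o_1,\dots,o_k$ so that the numbers
$r_i=\norm{o_i}$ are nondecreasing. Then
\begin{equation}\label{eq:opt}
  k\sum_i r_i\le 2\,w(\OPT)
  \qquad\text{and}\qquad
  \sum_{i<j}|r_i-r_j|\le w(\OPT).
\end{equation}
The first inequality holds because $\sum_i r_i$ is the smallest of $k$
totals that add up to $2\,w(\OPT)$. The second is the triangle inequality
$|r_i-r_j|\le\norm{o_i-o_j}$.

The origin belongs to $P$, so MM forms a candidate $A=(a_1,\dots,a_k)$
around it, which we list by nondecreasing norm. At least $i$ points of $P$
have norm at most $r_i$, so $\norm{a_i}\le r_i$ however ties are resolved.
Lemma~\ref{le:radii} and~\eqref{eq:opt} give
\[
  w(A)\;\le\;\Bigl(1-\frac1{2d}\Bigr)\,2\,w(\OPT)+\frac1{2d}\,w(\OPT)
  \;=\;\Bigl(2-\frac1{2d}\Bigr)w(\OPT),
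\]
and the output of MM weighs no more than $A$. Letting $\eps\to0$ in
Lemma~\ref{le:lower} shows that the factor is best possible.\qed
\end{proof}

\section{Polyhedral Norms}

The upper bound uses nothing about the $L_1$ norm beyond the number of
corners of its unit ball.

\begin{theorem}\label{th:poly}
Suppose distances are measured in a norm whose unit ball is a polytope with
$D$ vertices. Then MM, with the points of $P$ as centers, outputs $k$ points
of weight at most $\left(2-\frac1D\right)w(\OPT)$.
\end{theorem}

\begin{proof}
Let $V$ be the vertex set of the unit ball. The proofs of
Lemma~\ref{le:radii} and of the upper bound in Theorem~\ref{th:main} apply
word for word, with $D$ in place of $2d$.\qed
\end{proof}

For example, hop distance in the triangular grid is given by a norm with a
hexagonal unit ball, so the factor there is at most $\frac{11}6$.

\section{Conclusions}

The factor $2-\frac1{2d}$ is a weighted average of two bounds. Routing
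through the best point of $\OPT$ costs at most twice the optimum, and
folding $\OPT$ onto a ray costs at most the optimum. The second bound
receives weight one over the number of corners of the unit ball.

Medians play no part in the argument. The additional centers of MM may help
on particular inputs, but they leave the worst-case ratio unchanged. We have
not determined for which other polyhedral norms Theorem~\ref{th:poly} is
tight.

\end{document}
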